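\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sm}{\mathsf{m}}
\DeclareMathOperator{\re}{Re}

\title{Global convergence of vector-BGK models\\
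to the incompressible Navier-Stokes equations:\\
optimal rates, ill-prepared data and the stability threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that diffusively scaled vector-BGK models converge to the
incompressible Navier-Stokes equations on the two-dimensional torus, uniformly
for $t\in[0,\infty)$ and with optimal rates. The data may be large and may
contain acoustic waves and a kinetic initial layer. Every solution of finite
energy is obtained as a limit. The only stability assumption is that the
viscosity $\nu$ exceeds the relaxation parameter $\tau$. This allows models
with non-monotone Maxwellians, and we show that the result fails for
$\nu<\tau$. In higher dimension the same rates hold for data with small
acoustic part, as long as the limit flow is regular. The proof combines a
resolvent inequality, a cubic correction of the resulting energy, and a
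reduction to a parabolic system.
\end{abstract}

\section{Introduction}
We study a kinetic approximation of the incompressible Navier-Stokes equations
\begin{equation}\label{NS}
\partial_t\bar u+\nabla\cdot(\bar u\otimes\bar u)+\nabla\bar p=\nu\Delta\bar u,
\qquad \nabla\cdot\bar u=0,\qquad \bar u(0)=u_0,
\end{equation}
on $\T^d=(\R/2\pi\mathbb Z)^d$, $d\ge2$, mainly for $d=2$. The approximation is
the vector-BGK system of Carfora and Natalini \cite{CN}, see also \cite{BJNOP}:
\begin{equation}\label{BGK}
\partial_tf_i+\frac{\lambda_i}{\eps}\cdot\nabla f_i
=\frac{M_i(w)-f_i}{\tau\eps^2},\quad i=1,\dots,n,\qquad
w=\sum_if_i=(\rho,q)=(\rho,\eps\rho u^\eps).
\end{equation}
In this system:
\begin{itemize}
\item the unknowns $f_i$ and the Maxwellians $M_i(w)$, which are given in
Section \ref{sec:model}, belong to $\R^{d+1}$;
\item $\rho$ is a density with mean value $1$, and $u^\eps$ is the approximate
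velocity;
\item $\tau>0$ and $\lambda_i\in\R^d$ are fixed, and $\eps\to0$;
\item the main example is the planar five velocities model, with
$\lambda_{1,3}=(\pm\lambda,0)$, $\lambda_{2,4}=(0,\pm\lambda)$, $\lambda_5=0$.
\end{itemize}

For the five velocities model, Bianchini and Natalini \cite{BN} proved
convergence for short times. Bianchini \cite[Theorem 3.1]{B} then used relative
entropy to obtain, on every interval $[0,T]$,
\begin{equation}\label{old}
\frac{\|\rho-1\|_{H^{s'}}}{\eps}+\|u^\eps-\bar u\|_{H^{s'}}
\le c\,\eps^{\frac12-\delta},\qquad 0<s'<s,
\end{equation}
where $s>3$, $u_0\in H^{s+1}$, and $\delta\in(0,\frac12)$ depends on $s,s'$.
The data there are well prepared. The Jacobians of the Maxwellians must have
positive spectrum, which yields a kinetic entropy \cite{Bouchut} and amounts to
$\nu>\lambda\tau$. Multi-dimensional vector models are studied by Zhao, Zhang
and Yong \cite{ZZY}, and scalar lattice models by Junk and Yong \cite{JY}. For
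the associated lattice schemes, formal second order consistency is shown in
\cite{ABNT,XZZ}, and \cite{ABNT} derives necessary spectral stability
conditions. Second order accuracy for smooth prepared flows is thus a familiar
feature, and we claim no novelty for the exponent $2$ alone.

We prove the following, assuming only $\nu>\tau$.
\begin{itemize}
\item For the data of \cite{B}, the right-hand side of \eqref{old} can be
replaced by $C\eps e^{-\gamma t}$, for all $t\ge0$, with $s'=s$ and any $s>1$.
The divergence free part of $u^\eps$ converges at the rate
$\eps^2e^{-\gamma t}$. Both powers of $\eps$ are optimal
(Corollary \ref{cor:B} and Theorem \ref{thm:sharp}).
\item In dimension two no preparation is needed. Fluctuations of any size in
$H^s$, $s>1$, give global solutions for small $\eps$, and the divergence free
part of $u^\eps$ converges at the rate $\eps e^{-\gamma t}$. If the data are
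prepared with the initial pressure, the whole velocity converges at second
order and the pressure converges strongly at first order
(Theorem \ref{thm:main}).
\item In dimension two every Leray solution is a limit in
$L^\infty(0,\infty;L^2)$ (Theorem \ref{thm:leray}).
\item The threshold cannot be lowered. For $\nu<\tau$, exponentially small
perturbations of the state of rest reach size one in time $O(\eps)$
(Theorem \ref{thm:sharp}).
\end{itemize}
To our knowledge these statements are new for \eqref{BGK}. Theorem
\ref{thm:main} also covers $d\ge3$ when the acoustic part of the data is small.
We do not treat large acoustic waves for $d\ge3$, or the borderline case
$\nu=\tau$.

The condition $\nu>\tau$ says that the Chapman-Enskog diffusion is positive, in
the sense of \cite{CLL}, and a priori it concerns only long waves. Our first
step is an elementary inequality, Lemma \ref{lem:scalar}, which shows that it
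gives stability at all wavelengths. This provides a quadratic energy without
any kinetic entropy. We then add the cubic and higher order part of the entropy
of the Euler equations. In dimension two the corrected energy gives global
bounds for large data, with no reference to the limit flow. Finally we reduce
\eqref{BGK} to a parabolic system with explicit remainders, from which the
rates follow.

Several of the tools are borrowed. Frequency dependent energies for partially
dissipative systems go back to \cite{SK}, see also \cite{BZ}, and the splitting
at frequency $1/\eps$ is used for diffusive relaxation in \cite{CS}. The passage
from resolvent bounds to decay is the Gearhart-Pr\"uss argument \cite{Pruss}.
Acoustic interactions are removed with the identity of Lions and Masmoudi
\cite{LM}, used as a corrector in the manner of Schochet \cite{Schochet}. The
parity cancellation behind second order accuracy appears formally in
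\cite{ABNT,XZZ}. The continuation argument for $d\ge3$ follows the scheme of
\cite{B}, and the instability proof follows that of \cite{GS}.

Large flows are known to be reached by other approximations: hyperbolic
perturbations that keep the divergence constraint \cite{BNP,Hachicha}, and the
compressible Navier-Stokes equations with ill-prepared periodic data
\cite{Danchin}. For the Boltzmann and Landau equations we refer to
\cite{GT,CGT}; the latter reaches critical regularity on $\T^3$ for
well-prepared data. A different relaxation with artificial compressibility is
analysed in \cite{HRZ}.

\subsection{Plan of the paper}
Section \ref{sec:model} describes the model and establishes the energy and
entropy inequalities. Section \ref{sec:main} states the results and proves, in
this order, global existence, the error estimates, the finite energy limit and
optimality.

\section{The model, its formal limit, and intermediate results}\label{sec:model}
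The Maxwellians are built from the fluxes of the isentropic Euler equations:
\begin{equation}\label{Maxw}
M_i(w)=a_i\Big(w+\frac1{\sigma^2}\sum_{j=1}^d\lambda_{ij}A_j(w)\Big),\qquad
A_j(w)=\Big(q_j,\ \frac{q_jq}{\rho}+P(\rho)e_j\Big).
\end{equation}

\begin{assumptions}\label{ass}
The weights $a_i$ are positive, the measure $\sum_ia_i\delta_{\lambda_i}$ is
even, and
\[
\sum_ia_i=1,\qquad \sum_ia_i\,\lambda_i\otimes\lambda_i=\sigma^2I,\qquad
\sigma^2=\nu/\tau .
\]
The pressure law is smooth on $(0,\infty)$, with $P(1)=0$ and $P'(1)=1$. Except
in Theorem \ref{thm:sharp}(iv), we assume $\nu':=\nu-\tau>0$, that is,
$\sigma>1$.
\end{assumptions}

\begin{remark}
The five velocities model has $a_1=\dots=a_4=a=\nu/(2\lambda^2\tau)<\frac14$ and
$a_5=1-4a$. After division of $f$ by the reference density, the pressure is
$\rho-1$ in \cite{BN} and $(\rho^2-1)/2$ in \cite{B}. The eigenvalues of
$M_1'(1,0)$ are $a$ and $a\pm\frac1{2\lambda}$. They are positive exactly when
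$2a\lambda>1$, which means $\nu>\lambda\tau$ and forces $\lambda>2$.
Assumptions \ref{ass} allow every $\nu>\tau$ and every
$\lambda>\sqrt{2\nu/\tau}$.
\end{remark}

The torus has measure one, $\|\cdot\|_\ell$ is the $H^\ell$ norm and
$\|\cdot\|_\infty$ is the $L^\infty$ norm. We fix $s>d/2$. The Leray projector
$\PP$ preserves constants, and $\Pi$ is $\PP$ followed by removal of the mean.
Given $f_0\in H^s$ with moments $w_0=(\rho_0,q_0)$ and $\int\rho_0=1$, we set
\begin{equation}\label{data}
u_0=\eps^{-1}\PP q_0,\qquad b=\int u_0,\qquad w^*=\int w_0=(1,\eps b).
\end{equation}
We fix $\theta\in(1/\sigma,1)$ and always assume that $\eps\le1$ and
$\eps|b|\le\theta\sigma-1$.

We expand around the conserved mean $w^*$. The linear map
$G(\rho,q)=(\rho,q-\eps b\rho)$ satisfies $GA_j(w)=A_j(Gw)+\eps b_jGw$. Let
\[
g_i=\frac{G(f_i-M_i(w^*))}{\eps},\qquad
W=\sum_ig_i=(r,U)=\Big(\frac{\rho-1}{\eps},\ \rho(u^\eps-b)\Big).
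\]
Then $\int W=0$, and
\begin{equation}\label{uU}
u^\eps=b+U-\frac{\eps rU}{1+\eps r}.
\end{equation}
Write $P(1+y)=y+y^2P_2(y)$, and define, for $\xi\in\R^d$,
\begin{align*}
\sA(\xi)W&=(\xi\cdot U,\ r\xi)+\eps(b\cdot\xi)W,&
L_i&=a_i\big(I+\sigma^{-2}\sA(\lambda_i)\big),\\
Q_j(W)&=\Big(0,\ \frac{U_jU}{1+\eps r}+r^2P_2(\eps r)e_j\Big),&
N_i(W)&=a_i\sigma^{-2}\sum_j\lambda_{ij}Q_j(W).
\end{align*}
The matrix $\sA(\xi)$ is symmetric and $|\sA(\xi)|\le\theta\sigma|\xi|$. Also
$\sum L_i=I$ and $\sum N_i=0$. For any family $g=(g_i)$ put
$g_i^\perp=g_i-L_i\sum_lg_l$. System \eqref{BGK} becomes
\begin{equation}\label{g}
\partial_tg_i+\frac{\lambda_i}{\eps}\cdot\nabla g_i+\frac{g_i^\perp}{\tau\eps^2}
=\frac{N_i}{\tau\eps},\qquad N=N(W).
\end{equation}

We shall use the operators
\begin{gather*}
\cA W=(\nabla\cdot U,\nabla r),\qquad \cA_b=\cA+\eps b\cdot\nabla,\qquad
\cD_b=\nu\Delta-\tau\cA_b^2,\qquad \cC=\sum_i(\lambda_i\cdot\nabla)^3L_i,\\
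D_t=\partial_t+b\cdot\nabla,\qquad \cL=D_t+\eps^{-1}\cA-\nu\Delta+\tau\cA^2 .
\end{gather*}
With $h=g^\perp/\eps$ and $H_m=\sum_i(\lambda_i\cdot\nabla)^mh_i$, equation
\eqref{g} splits into
\begin{gather}
\partial_tW+\eps^{-1}\cA_bW+H_1=0,\label{W}\\
(1+\tau\eps^2\partial_t)h_i=N_i-\tau\lambda_i\cdot\nabla g_i
+\tau L_i\sum_l\lambda_l\cdot\nabla g_l.\label{h}
\end{gather}
Assumptions \ref{ass} give $\sum(\lambda_i\cdot\nabla)L_i=\cA_b$,
$\sum(\lambda_i\cdot\nabla)^2L_i=\sigma^2\Delta$,
$\sum(\lambda_i\cdot\nabla)N_i=\nabla\cdot Q:=\sum\partial_jQ_j$ and
$\sum(\lambda_i\cdot\nabla)^2N_i=0$. Therefore
\begin{align}
(1+\tau\eps^2\partial_t)H_1&=\nabla\cdot Q-\cD_bW-\tau\eps(H_2-\cA_bH_1),
\label{H1}\\
(1+\tau\eps^2\partial_t)H_2&=-\tau\cC W+\nu\Delta\cA_bW
-\eps(\tau H_3-\nu\Delta H_1).\label{H2}
\end{align}
Formally, \eqref{W} and \eqref{H1} give $\cL W+\nabla\cdot Q=O(\eps)$. This is a
weakly compressible system with viscosity $\nu$ on divergence free fields and
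$\nu'$ on acoustic waves, and its formal limit is \eqref{NS}.

\subsection{Preliminary results}
We use the standard product and composition estimates in Sobolev spaces
\cite{BCD,Taylor}. In particular,
\begin{equation}\label{prod}
\begin{gathered}
\|\varphi\psi\|_\ell\le C\|\varphi\|_s\|\psi\|_\ell\quad(|\ell|\le s),\qquad
\|\varphi\psi\|_{s-3}\le C\|\varphi\|_{s-1}\|\psi\|_{s-2}\quad(s\ge2),\\
\|\varphi\psi\|_\ell\le C(\|\varphi\|_\infty\|\psi\|_\ell
+\|\varphi\|_\ell\|\psi\|_\infty)\quad(\ell\ge0).
\end{gathered}
\end{equation}
The quantity $\eps^2Q(W)$ is a fixed smooth function of $\eps W$ that vanishes
to second order at $0$. So if $\eps\|W\|_\infty,\eps\|W'\|_\infty\le\frac12$,
\begin{align}
\|Q(W)\|_\ell&\le C\|W\|_\infty\|W\|_\ell&&(\ell\ge0),\label{Q1}\\
\|Q(W)-Q(W')\|_\ell&\le C(\|W\|_s+\|W'\|_s)\|W-W'\|_\ell&&(|\ell|\le s).
\label{Q2}
\end{align}
System \eqref{g} is semilinear. Data in $H^s$ with positive density give a
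unique local solution in $C(H^s)\cap C^1(H^{s-1})$. By \eqref{Q1} and
Gronwall's inequality, it can be continued as long as
$\eps\|W\|_\infty\le\frac12$.

We fix a small $\gamma>0$ that depends only on the model. \emph{The following
space-time norms, taken on an interval $[0,T)$ with $T\le\infty$, include the
weight $e^{\gamma t}$:}
\[
\|Y\|_{L^pH^\ell}=\big\|e^{\gamma t}\|Y(t)\|_\ell\big\|_{L^p(0,T)},\qquad
\|Y\|_{\cX^\ell}=\|Y\|_{L^\infty H^\ell}+\|Y\|_{L^2H^{\ell+1}}.
\]
Constants never depend on $\eps$ or $T$.

\begin{lemma}\label{lem:par}
If $Y$ has zero mean and
$\|\cL Y(t)\|_{\ell-1}\le\varphi(t)\|Y(t)\|_\ell+\psi(t)$, then
\[
\|Y\|_{\cX^\ell}\le C\exp\Big(C\int_0^T\varphi^2\Big)
\big(\|Y(0)\|_\ell+\|e^{\gamma t}\psi\|_{L^2(0,T)}\big).
\]
\end{lemma}
\begin{proof}
The operators $\cA$ and $b\cdot\nabla$ are skew-adjoint, and
$\|\cA Y\|_\ell\le\|\nabla Y\|_\ell$. Since $\nu'>0$, the inequalities of
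Poincar\'e and Young give
$\frac d{dt}\|Y\|_\ell^2+c\|Y\|_{\ell+1}^2\le C\|\cL Y\|_{\ell-1}^2$. We take
$4\gamma\le c$ and apply Gronwall's inequality.
\end{proof}

For the solution of \eqref{NS} we write $\bar U=\bar u-b$ and
$\bar W=(0,\bar U)$, and we normalize $\int\bar p=0$.

\begin{lemma}\label{lem:NS}
If $\|u_0\|_s\le K$ and $\int_0^T\|\bar U\|_\infty^2\,dt\le K$, then
\[
\|(\bar p,\bar U)\|_{\cX^s}+\|\partial_t(\bar p,\bar U)\|_{\cX^{s-2}}\le C(K),
\qquad \|\partial_t^2\bar p\|_{L^2H^{s-3}}\le C(K)\quad\text{if }s\ge2.
\]
For $d=2$ these bounds hold with $T=\infty$ under the sole condition
$\|u_0\|_s\le K$.
\end{lemma}
\begin{proof}
We have $\cL\bar W=(0,-\Pi\nabla\cdot(\bar U\otimes\bar U))$, so Lemma
\ref{lem:par} with $\varphi=C\|\bar U\|_\infty$ bounds $\bar U$ in $\cX^s$. The
equation then bounds $\partial_t\bar U$ in $\cX^{s-2}$ and $\partial_t^2\bar U$
in $L^2H^{s-3}$. The bounds on
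$\bar p=(-\Delta)^{-1}\sum\partial_j\partial_l(\bar U_j\bar U_l)$ follow from
\eqref{prod}. For $d=2$ the solution is global, and the enstrophy identity
gives $\int_0^\infty\|\bar U\|_2^2\,dt\le C\|u_0\|_1^2$, see \cite{Temam}.
\end{proof}

\subsection{Measuring the dissipation}
In the time variable $t/(\tau\eps^2)$, the linear part of \eqref{g} acts on the
Fourier mode $k$ through the matrix $B(\tau\eps k)$, where
\[
(B(\xi)g)_i=-\ii(\lambda_i\cdot\xi)g_i-g_i^\perp .
\]
The matrices $L_i$ may have negative eigenvalues. The next inequality takes the
place of their positivity. Its point is that $\vartheta$ does not depend on
$v$.

\begin{lemma}\label{lem:scalar}
Let $\phi(y)=y^2/(1+y^2)$. For $\omega,v\in\R$ put
\[
e=\frac{\phi(\omega+v)+\phi(\omega-v)}2,\qquad
o=\frac{\phi(\omega+v)-\phi(\omega-v)}2,\qquad
\vartheta=\frac{2\omega^2}{1+4\omega^2}.
\]
Then $o^2\le2\vartheta e-\vartheta^2$.
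\end{lemma}
\begin{proof}
Let $x=\omega^2$, $u=v^2-\omega^2$ and
$D=(1+(\omega+v)^2)(1+(\omega-v)^2)=(1+u)^2+4x$. Direct computation gives
\[
e=\frac{2x+u+u^2}{D},\qquad e^2-o^2=\frac{u^2}{D},\qquad
e-\vartheta=\frac{u\,[(1+2x)(1+u)-2x]}{(1+4x)D}.
\]
By the Cauchy-Schwarz inequality,
\[
[(1+2x)(1+u)-2x]^2\le\big((1+2x)^2+x\big)D\le(1+4x)^2D.
\]
Hence $(e-\vartheta)^2\le e^2-o^2$, which is the claim.
\end{proof}

\begin{lemma}\label{lem:lyap}
Let $\sd_\xi(g)=\min(1,|\xi|)|g|+|g^\perp|$. There are Hermitian forms
$\sE_\xi$, $\xi\in\R^d$, such that, with $W=\sum g_i$ and $W'=\sum g_i'$,
\begin{gather}
c|g|^2\le\sE_\xi(g,g)\le C|g|^2,\qquad
\re\sE_\xi(B(\xi)g,g)\le-c\,\sd_\xi(g)^2,\label{E1}\\
|\sE_\xi(g,g')-W\cdot\overline{W'}|\le C\,\sd_\xi(g)\,\sd_\xi(g').\label{E2}
\end{gather}
The constants do not depend on $\xi$, $\eps$ or $b$.
\end{lemma}
\begin{proof}
\emph{Small frequencies.} Put
$z_i=g_i^\perp+\ii L_i(\lambda_i\cdot\xi-\sA(\xi))W$. For $|\xi|\le1$ we have
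$|g|\simeq|W|+|z|$ and $\sd_\xi(g)\simeq|\xi||W|+|z|$. Along $\dot g=B(\xi)g$,
\[
\dot W=-\ii\sA(\xi)W-\big(\sigma^2|\xi|^2-\sA(\xi)^2\big)W+O(|\xi||z|),\qquad
\dot z=-z+O(|\xi||z|+|\xi|^2|W|).
\]
Let $\sE_\xi(g,g')=W\cdot\overline{W'}+\Lambda z\cdot\overline{z'}$. Then
\[
\re\sE_\xi(Bg,g)\le-(1-\theta^2)\sigma^2|\xi|^2|W|^2-\Lambda|z|^2+C|\xi||W||z|
+C\Lambda|\xi|\big(|z|^2+|\xi||W||z|\big).
\]
Choose $\Lambda$ large, and then $\xi_*>0$ small. This gives \eqref{E1} and
\eqref{E2} for $|\xi|\le\xi_*$.

\emph{The resolvent.} Let $\xi\ne0$, $\omega\in\R$ and
$y_i=\omega+\lambda_i\cdot\xi$. The equation $(\ii\omega-B(\xi))g=F$ is
equivalent to
\begin{equation}\label{res}
g_i=\frac{L_iW+F_i}{1+\ii y_i},\qquad
\Big(\sum_i\frac{\ii y_i}{1+\ii y_i}L_i\Big)W=\sum_i\frac{F_i}{1+\ii y_i}.
\end{equation}
Let $e^{(i)},o^{(i)}$ be the numbers of Lemma \ref{lem:scalar} for
$v=\lambda_i\cdot\xi$. Since the velocity measure is even,
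$\bar e:=\sum a_ie^{(i)}=\sum a_i\phi(y_i)$, and the Hermitian part of the
matrix in \eqref{res} is
\[
\sum_i\phi(y_i)L_i=\bar e\,I+\sigma^{-2}\sA\Big(\sum_ia_io^{(i)}\lambda_i\Big).
\]
The Cauchy-Schwarz inequality and Lemma \ref{lem:scalar} give
\[
\Big|\sum_ia_io^{(i)}\lambda_i\Big|^2\le\sigma^2\sum_ia_i(o^{(i)})^2
\le\sigma^2(2\vartheta\bar e-\vartheta^2)\le\sigma^2\bar e^2 .
\]
So the Hermitian part is at least $(1-\theta)\bar e$. Moreover
$\sum a_iy_i^2=\omega^2+\sigma^2|\xi|^2$, hence
$\bar e\ge\phi(\sigma|\xi|)\min a_i>0$. It follows that $B(\xi)$ has no
eigenvalue on the imaginary axis, and that
\begin{equation}\label{res2}
|(\ii\omega-B(\xi))^{-1}F|\le C\sum_i\frac{|F_i|}{|1+\ii y_i|}
\qquad(|\xi|\ge\xi_*).
\end{equation}

\emph{The remaining frequencies.} By the first step, the spectrum of $B(\xi)$
lies in the open left half-plane for $0<|\xi|\le\xi_*$. By continuity along
rays, this is true for all $\xi\neq0$. For $|\xi|>\xi_*$ we may thus define
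\[
\sE_\xi(g,g')=\int_0^\infty e^{tB(\xi)}g\cdot\overline{e^{tB(\xi)}g'}\,dt .
\]
Plancherel's theorem in time and \eqref{res2} give $\sE_\xi(g,g)\le C|g|^2$.
The transport part of $B$ is skew-Hermitian, so $|e^{tB}g|\ge e^{-Ct}|g|$, which
gives the lower bound. Finally $2\re\sE_\xi(Bg,g)=-|g|^2$ and
$\sd_\xi(g)\simeq|g|$ in this range. This proves \eqref{E1} and \eqref{E2}.
\end{proof}

Let $\langle k\rangle=(1+|k|^2)^{1/2}$. Let $\mu$ be the Fourier multiplier
$\min(\langle k\rangle,1/\eps)$, and let $S$ be the projection on the modes
$\langle k\rangle\le1/\eps$. We set
\[
E_\ell(g)=\sum_k\langle k\rangle^{2\ell}\,
\sE_{\tau\eps k}(\hat g(k),\hat g(k))\simeq\|g\|_\ell^2 .
\]
If $\int\sum g_i=0$, then $\hat g(0)=\hat g^\perp(0)$. So for every $k$,
including $k=0$,
\begin{equation}\label{dequiv}
\sd_{\tau\eps k}(\hat g(k))\simeq\eps\mu(k)|\hat g(k)|+|\hat g^\perp(k)|.
\end{equation}

\begin{lemma}\label{lem:energy}
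Let $g$ solve \eqref{g} with any source $N$ such that $\sum N_i=0$, and let
$\int W=0$. Then
\begin{equation}\label{energy}
\frac d{dt}E_\ell(g)+c\big(\|\mu g\|_\ell^2+\|h\|_\ell^2\big)
\le C\|N\|_\ell^2 .
\end{equation}
Suppose moreover that $N=N(W)$, that $\|g_0\|_s\le K$, and that
\begin{equation}\label{boot}
\eps\|W\|_\infty\le\tfrac12\ \text{ on }[0,T),\qquad
\int_0^T\|W\|_\infty^2\,dt\le K_1 .
\end{equation}
Then, with $C=C(K,K_1)$,
\begin{equation}\label{unif}
\|g\|_{L^\infty H^s}+\|\mu g\|_{L^2H^s}+\|h\|_{L^2H^s}\le C,\qquad
\|g^\perp\|_{L^\infty H^{s-1}}\le\|g_0^\perp\|_{s-1}+C\eps .
\end{equation}
\end{lemma}
\begin{proof}
Since $\sum N_i=0$, \eqref{E2} gives
$|\sE_\xi(\hat N,\hat g)|\le C|\hat N|\,\sd_\xi(\hat g)$. For $\xi=\tau\eps k$,
\eqref{E1} then yields
\[
\frac d{dt}\sE_\xi(\hat g,\hat g)
\le-\frac c{\eps^2}\sd_\xi(\hat g)^2+\frac C\eps|\hat N|\,\sd_\xi(\hat g).
\]
Young's inequality, \eqref{dequiv} and summation over $k$ give \eqref{energy},
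in time-integrated form. The first bound in \eqref{unif} follows from
\eqref{energy}, \eqref{Q1}, $\mu\ge1$ and Gronwall's inequality. The right-hand
side of \eqref{h} is then bounded in $L^\infty H^{s-1}$. Duhamel's formula gives
the second bound, provided $2\tau\gamma\le1$.
\end{proof}

\subsection{A substitute for the kinetic entropy}
For large data the right-hand side of \eqref{energy} cannot be absorbed. At the
$L^2$ level we remove its main part by means of the Euler entropy
\[
\eta(\rho,q)=\frac{|q|^2}{2\rho}+\Psi(\rho),\qquad
\Psi''(\rho)=\frac{P'(\rho)}\rho,\quad\Psi(1)=\Psi'(1)=0 .
\]
We put $\zeta(W)=\eps^{-2}\eta((1,0)+\eps W)-\frac12|W|^2$ and
\[
\mathcal H=\tfrac12E_0\big(g-\eps N(W)\big)+\int\zeta(W).
\]

\begin{lemma}\label{lem:entropy}
There is $c_0>0$ such that, while $\eps\|W\|_\infty\le c_0$, solutions of
\eqref{g} satisfy $\mathcal H\simeq\|g\|_0^2$ and
\[
\frac{d\mathcal H}{dt}+c\|\mu g\|_0^2\le C\eps^2\|W\|_\infty^2\|g\|_1^2 .
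\]
\end{lemma}
\begin{proof}
We have $|\zeta|\le C\eps|W|^3$, $|\nabla^2\zeta|\le C\eps|W|$ and
$|N|\le C|W|^2$. This gives the equivalence. The function $\sg=g-\eps N(W)$
satisfies $\sum\sg_i=W$ and
\[
\partial_t\sg_i+\frac{\lambda_i}\eps\cdot\nabla\sg_i
+\frac{\sg_i^\perp}{\tau\eps^2}
=F_i:=-\eps\partial_tN_i-\lambda_i\cdot\nabla N_i .
\]
Here $\sum F_i=-\nabla\cdot Q$. Since
$\eps\partial_tW=-\sum\lambda_i\cdot\nabla g_i$, we also have
$|F|\le C|W||\nabla g|$. Let $\sd=\|\mu\sg\|_0+\|\sg^\perp\|_0/\eps$. By
\eqref{E1}, \eqref{E2} and \eqref{dequiv},
\begin{equation}\label{ent1}
\frac12\frac d{dt}E_0(\sg)+c\,\sd^2
\le-\int W\cdot(\nabla\cdot Q)+C\eps\|W\|_\infty\|g\|_1\,\sd .
\end{equation}
Next, \eqref{W} can be written as
\[
\partial_tW+\mathcal F=-\eps^{-1}\sum_i\lambda_i\cdot\nabla\sg_i^\perp,\qquad
\mathcal F=\eps^{-1}\cA_bW+\nabla\cdot Q .
\]
Note that $\mathcal F=b\cdot\nabla W+\eps^{-2}\sum\partial_jA_j((1,0)+\eps W)$.
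As $\eta$ is an entropy for the fluxes $A_j$, we have
$\int(W+\nabla\zeta(W))\cdot\mathcal F=0$. Also $\int W\cdot\cA_bW=0$. Hence
\[
\frac d{dt}\int\zeta(W)=\int W\cdot(\nabla\cdot Q)
+\frac1\eps\sum_i\int\nabla^2\zeta(W)(\lambda_i\cdot\nabla W)\cdot\sg_i^\perp .
\]
The last term is at most $C\eps\|W\|_\infty\|g\|_1\sd$. When we add
\eqref{ent1}, the terms $\int W\cdot(\nabla\cdot Q)$ cancel. We conclude by
Young's inequality and $\|\mu g\|_0\le\sd+C\eps\|W\|_\infty\|g\|_1$.
\end{proof}

\section{Error estimates for the vector-BGK model}\label{sec:main}
Let $(\bar u,\bar p)$ solve \eqref{NS} with the datum $u_0$ of \eqref{data}.
Three numbers describe how well $f_0$ is prepared:
\begin{gather*}
\delta_0=\frac{\|w_0-(1,\eps u_0)\|_{s-1}}\eps,\qquad
\delta_1=\frac{\|f_0-M(1,\eps u_0)\|_{s-1}}\eps,\\
\delta_2=\frac{\|w_0-(1+\eps^2\bar p(0),\eps u_0)\|_{s-2}}\eps .
\end{gather*}
The first measures the acoustic part. The second also includes the kinetic
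layer, and $\delta_0\le C\delta_1$. The third takes the initial pressure into
account. The main theorem is the following.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass} hold, and let $s>d/2$ and $K\ge1$. There are positive
constants $\eps_0,\delta_*,C$, depending only on the model, $s$ and $K$, with
the following property. Let $\eps\le\eps_0$, $\int\rho_0=1$ and
$\|f_0-M(1,0)\|_s\le K\eps$. Assume that either
\begin{itemize}
\item[(a)] $d=2$ and $T=\infty$; or
\item[(b)] $d\ge3$, $\delta_0\le\delta_*$, and the $H^s$ solution $\bar u$
exists on $[0,T)$, $T\le\infty$, with $\int_0^T\|\bar u-b\|_\infty^2\,dt\le K$.
\end{itemize}
Then \eqref{BGK} has a unique solution $f\in C([0,T);H^s)$, and for $0\le t<T$,
\begin{align}
\|f-M(w^*)\|_s&\le C\eps\,e^{-\gamma t},\label{m0}\\
\frac{\|\rho-1\|_{s-1}}\eps+\|u^\eps-\bar u\|_{s-1}
&\le C(\eps+\delta_0)\,e^{-\gamma t},\label{m1}\\
\|\PP u^\eps-\bar u\|_{s-1}&\le C\eps\,e^{-\gamma t},\label{m2}\\
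\|\PP u^\eps-\bar u\|_{s-2}&\le C\eps(\eps+\delta_1)\,e^{-\gamma t}.\label{m3}
\end{align}
If $s\ge2$, then also
\begin{equation}\label{m4}
\|u^\eps-\bar u\|_{s-2}+\eps\Big\|\frac{P(\rho)}{\eps^2}-\bar p\Big\|_{s-2}
\le C\big(\eps(\eps+\delta_1)+\delta_2\big)e^{-\gamma t}.
\end{equation}
\end{theorem}

In case (a) none of the $\delta_j$ has to be small. For
$f_0=M(1+\eps^2\bar p(0),\eps u_0)$ we have $\delta_1\le C\eps$ and
$\delta_2=0$, so the right-hand side of \eqref{m4} is $C\eps^2e^{-\gamma t}$.
For the data used in \cite{B} we obtain the following improvement of
\eqref{old}.

\begin{corollary}\label{cor:B}
Let $d=2$ and $s>1$. Let $u_0\in H^{s+1}$ be divergence free, and let
\begin{equation}\label{Bdata}
f_{0,i}=M_i(w_0)-a_i\tau\eps\,\lambda_i\cdot\nabla w_0,\qquad w_0=(1,\eps u_0).
\end{equation}
There are $\eps_0$ and $C$, depending on $\|u_0\|_{s+1}$, such that for
$\eps\le\eps_0$ and all $t\ge0$,
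\[
\frac{\|\rho-1\|_s}\eps+\|u^\eps-\bar u\|_s\le C\eps\,e^{-\gamma t},\qquad
\|\PP u^\eps-\bar u\|_{s-2}\le C\eps^2e^{-\gamma t}.
\]
\end{corollary}

Case (a) rests on an existence theorem in which the $H^s$ norm of the data may
be of order $\eps^{-s}$.

\begin{theorem}\label{thm:global}
Let $d=2$ and $s>1$. There are constants $C_*,C$, depending only on the model
and $s$, such that the following holds. If $1+\|g_0\|_0\le R$ and
\[
\kappa:=\eps\|g_0\|_1+\eps^s\|g_0\|_s\le e^{-C_*R^4},
\]
then the solution of \eqref{g} is global, $\eps\|W\|_\infty\le\frac12$ for all
times, and
\begin{gather*}
\sup_{t\ge0}\|g\|_0^2+\int_0^\infty\|g\|_1^2\,dt\le CR^2,\\
\sup_{t\ge0}\eps^2\|W\|_\infty^2\le e^{CR^4}\kappa,\qquad
\int_0^\infty\|W\|_\infty^2\,dt\le e^{CR^4}\|g_0\|_s^2 .
\end{gather*}
\end{theorem}

This is enough to reach limits that have only finite energy.

\begin{theorem}\label{thm:leray}
Let $d=2$ and $s>1$. Let $f_0^\eps=M(1,0)+\eps\varphi^\eps$ have mean density
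$1$, and assume that $\varphi^\eps\to\varphi$ in $L^2$ and
$\eps^s\|\varphi^\eps\|_s\to0$. Write $\sum\varphi_i=(r_*,u_*)$, and let
$\bar u$ be the Leray solution with datum $\PP u_*$. Then the solution of
\eqref{BGK} is global for small $\eps$, and
\[
\sup_{t\ge0}\|\PP u^\eps-\bar u\|_0\to0 .
\]
If $r_*=0$ and $\nabla\cdot u_*=0$, then
$\sup_{t\ge0}\big(\eps^{-1}\|\rho-1\|_0+\|u^\eps-\bar u\|_0\big)\to0$.
\end{theorem}

For any divergence free $u_*\in L^2$, the choice
$\varphi_i^\eps=M_i'(1,0)(0,Su_*)$ is admissible, by dominated convergence. Our
last result shows that the rates, the loss of derivatives and the threshold
cannot be improved.

\begin{theorem}\label{thm:sharp}
\begin{itemize}
\item[(i)] In Corollary \ref{cor:B}, if $\bar p\not\equiv0$, then
$\liminf_{\eps\to0}\eps^{-2}\sup_t\|\rho-1\|_0>0$.
\item[(ii)] For the five velocities model, the data \eqref{Bdata} with
$u_0=(0,\cos x_1)$ give
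$\liminf_{\eps\to0}\eps^{-2}\sup_t\|\PP u^\eps-\bar u\|_\ell>0$ for every
$\ell$.
\item[(iii)] For the same model and $\eps=1/m$, $m\in\mathbb N$, there are data
as in Theorem \ref{thm:main}, with fixed $K$ and
$\delta_0=\delta_1=\delta_2=0$, such that
$\sup_t\|\PP u^\eps-\bar u\|_\ell\ge c_\ell\,\eps^{s-\ell}$ for every $\ell$.
\item[(iv)] Let $\nu<\tau$. Along a sequence $\eps\to0$ there are data with
$w^*=(1,0)$ and $\|f_0-M(1,0)\|_\ell\le C_\ell\,\eps^{-\ell}e^{-1/\eps}$ for all
$\ell\ge0$, whose solutions satisfy $\|w(t_\eps)-(1,0)\|_0\ge c$ at some time
$t_\eps\le C\eps$.
\end{itemize}
\end{theorem}

\subsection{Global existence in dimension two}
\begin{proof}[Proof of Theorem \ref{thm:global}]
Let
\[
X=\|g\|_1^2+\eps^{2s-2}\|g\|_s^2,\qquad
X_\mu=\|\mu g\|_1^2+\eps^{2s-2}\|\mu g\|_s^2,
\]
and $\mathcal E=E_1(g)+\eps^{2s-2}E_s(g)\simeq X$. Considering separately the
modes $\langle k\rangle\le1/\eps$ and $\langle k\rangle>1/\eps$, we find
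\begin{equation}\label{XX}
\eps^2X_\mu\le X\le2\|\mu g\|_0^2+\eps^2X_\mu .
\end{equation}
Agmon's inequality gives $\|SW\|_\infty^2\le C\|W\|_0\|SW\|_2$. The
Cauchy-Schwarz inequality gives
$\|(1-S)W\|_\infty\le C\eps^{s-1}\|(1-S)W\|_s$. Therefore
\begin{equation}\label{Winf}
\|W\|_\infty^2\le C\big(\|g\|_0X_\mu^{1/2}+\eps^2X_\mu\big)\le CX_\mu .
\end{equation}

Put $\chi=(1+\|g\|_0)\,\eps X^{1/2}$. Let $\chi_0\le1$ be a small constant, and
consider the maximal interval on which $\chi\le\chi_0$. It is nontrivial for
large $C_*$, because $\chi(0)\le R\kappa$. On this interval \eqref{XX} and
\eqref{Winf} give $\eps^2\|W\|_\infty^2\le C\chi$, so Lemma \ref{lem:entropy}
applies. By \eqref{energy}, \eqref{Q1} and \eqref{Winf},
\[
\frac{d\mathcal E}{dt}+cX_\mu\le C\|W\|_\infty^2X
\le C\|g\|_0X_\mu^{1/2}X+C\chi_0^2X_\mu .
\]
For small $\chi_0$, Young's inequality gives
\begin{equation}\label{enstrophy}
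\frac{d\mathcal E}{dt}+cX_\mu\le C\|g\|_0^2X^2 .
\end{equation}
We multiply this by $\eps^2$ and add the inequality of Lemma \ref{lem:entropy}:
\[
\frac d{dt}(\mathcal H+\eps^2\mathcal E)+c\big(\|\mu g\|_0^2+\eps^2X_\mu\big)
\le C\chi_0X .
\]
By \eqref{XX}, the right-hand side is absorbed if $\chi_0$ is small enough,
independently of $R$. Hence $\|g(t)\|_0^2+\int_0^tX\le CR^2$. In particular
$\int_0^t\|g\|_0^2X\le CR^4$, and Gronwall's inequality in \eqref{enstrophy}
gives
\[
X(t)+\int_0^tX_\mu\le e^{CR^4}X(0).
\]
Thus $\chi\le e^{CR^4}\kappa\le\chi_0/2$ if $C_*$ is large. By the continuation
criterion the interval is $[0,\infty)$. The last bound of the theorem follows
from \eqref{Winf} and $X(0)\le2\|g_0\|_s^2$.
\end{proof}

\subsection{Rates of convergence}
We work under the hypotheses of Theorem \ref{thm:main}. They imply
$|b|+\|u_0\|_s+\|g_0\|_s+\delta_1\le C$. They also imply
$\|g_0^\perp\|_{s-1}\le C(\eps+\delta_1)$, because the datum $M(1,\eps u_0)$
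corresponds to $g^\perp=\eps N(\bar W(0))$. Until the last step of the proof we
work on an interval where \eqref{boot} holds, and constants may depend on $K_1$.
The two target rates are
\[
\beta_{s-1}=\eps,\qquad\beta_{s-2}=\eps(\eps+\delta_1).
\]
We write $\sm_j$, $j\ge1$, for any time-independent matrix Fourier multiplier
whose symbol is supported in $\langle k\rangle\le1/\eps$ and bounded by
$C|k|^j$. Thus $\eps\sm_{j+1}$ is of type $\sm_j$, and $\sm_j$ is of type
$\sm_{j+1}$.

\begin{lemma}\label{lem:red}
Let $J=H_2-2\cA_bH_1$ and $\tilde W=S(W-\tau\eps^2H_1+\tau^2\eps^3J)$. Then
\begin{equation}\label{red}
\cL\tilde W=-\nabla\cdot Q(W)+\eps\cB+\cR,\qquad\cB=\sm_3W+\sm_2Q(W).
\end{equation}
The momentum component $\cB'$ of $\cB$ satisfies $\Pi\cB'=\sm_3r$. Moreover,
\begin{gather}
\|\tilde W\|_{\cX^s}+\|\cB\|_{\cX^{s-3}}\le C,\qquad
\|\cR\|_{L^2H^{\ell-1}}\le C\eps^{s-\ell}\quad(\ell=s,s-1,s-2),\label{red1}\\
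\|W-\tilde W\|_{\cX^\ell}\le C\beta_\ell\quad(\ell=s-1,s-2).\label{red2}
\end{gather}
\end{lemma}
\begin{proof}
From \eqref{W} and \eqref{H1} we get the exact identity
\[
(\partial_t+\eps^{-1}\cA_b)\tilde W=S\big[-\nabla\cdot Q+\cD_bW
+\tau\eps(1+\tau\eps^2\partial_t)J+\tau^2\eps^2\cA_bJ\big].
\]
From \eqref{H1} and \eqref{H2},
\[
S(1+\tau\eps^2\partial_t)J
=S\big[-\tau\cC W+\cA_b(\nu\Delta W+2\cD_bW-2\nabla\cdot Q)\big]+\eps\sm_3h .
\]
We also have $\tilde W=SW+\eps^2\sm_1h$ and
$\cD_b=\nu\Delta-\tau\cA^2-2\tau\eps\cA(b\cdot\nabla)
-\tau\eps^2(b\cdot\nabla)^2$. Since the odd moments of the weights vanish,
$S\cC=S\cC_0+\eps\sm_3$, where
\[
\cC_0W=\sigma^{-2}\sum_ia_i(\lambda_i\cdot\nabla)^3
(\lambda_i\cdot U,\ r\lambda_i).
\]
Collecting terms gives \eqref{red} with
\[
\cB=-\tau^2S\cC_0W+\cA(\sm_2W+\sm_1Q),\qquad
\cR=(1-S)\nabla\cdot Q+\eps^2(\sm_3W+\sm_3Q+\sm_3h).
\]
The momentum component of $\cA(\cdot)$ is a gradient, so $\Pi\cB'=\sm_3r$.

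By \eqref{unif} and \eqref{Q1}, the functions $W,Q,\eps h$ are bounded in
$L^\infty H^s$, and $\mu W,Q,h$ are bounded in $L^2H^s$. In particular $SW$ is
bounded in $\cX^s$ and $\|(1-S)W\|_{L^2H^s}\le C\eps$. On the range of $1-S$,
lowering the Sobolev index by one gains a factor $\eps$. This proves
\eqref{red1}, and also $\|(1-S)W\|_{\cX^\ell}\le C\eps^{s-\ell}$ for
$\ell=s-1,s-2$. Finally $\|\eps^2\sm_1h\|_{\cX^{s-1}}\le C\eps$, and by
\eqref{unif},
\[
\|\eps^2\sm_1h\|_{\cX^{s-2}}
\le C\eps\|g^\perp\|_{L^\infty H^{s-1}}+C\eps^2\|h\|_{L^2H^s}
\le C\beta_{s-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Estimate \eqref{m0} is contained in \eqref{unif}. We shall often use that
$W,\tilde W,\bar W$ and $\bar p$ are $O(e^{-\gamma t})$ in $H^s$.

\medskip\noindent\emph{Step 1: first order.}
Let $Y=\tilde W-(\eps\bar p,\bar U)$. By \eqref{NS} and \eqref{red},
\begin{equation}\label{Y}
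\cL Y=-\nabla\cdot\big(Q(W)-Q(\bar W)\big)+\eps\Gamma+\cR,\qquad
\Gamma=\cB-\big((D_t-\nu'\Delta)\bar p,\,0\big).
\end{equation}
Lemmas \ref{lem:NS} and \ref{lem:red} give $\|\Gamma\|_{\cX^{s-3}}\le C$. So
$\eps\Gamma+\cR$ is $O(\eps)$ in $L^2H^{s-2}$. By \eqref{Q2} and \eqref{red2},
\[
\|Q(W)-Q(\bar W)\|_{s-1}
\le Ce^{-\gamma t}\big(\|Y\|_{s-1}+\eps e^{-\gamma t}\big).
\]
Also $\|Y(0)\|_{s-1}\le C(\eps+\delta_0)$. Lemma \ref{lem:par} with $\ell=s-1$
yields
\begin{equation}\label{first}
\|Y\|_{\cX^{s-1}}+\|\tilde W-\bar W\|_{\cX^{s-1}}+\|W-\bar W\|_{\cX^{s-1}}
\le C(\eps+\delta_0).
\end{equation}
By \eqref{uU}, it follows that
\begin{equation}\label{uU2}
\|u^\eps-b-U\|_{L^\infty H^{s-1}}\le C\eps(\eps+\delta_0).
\end{equation}
These two bounds prove \eqref{m1}.

\medskip\noindent\emph{Step 2: the divergence free part.}
Let $\ell\in\{s-1,s-2\}$. Write $\tilde W=(\tilde r,V+Z)$, where $V=\Pi V$ and
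$Z$ is a gradient. Write also $\eps\cB+\cR=(F^0,F')$ and
$\nabla\cdot Q=(0,\mathcal Q)$. By \eqref{red1} and $\cB=S\cB$, the pair
$(F^0,F')$ is $O(\eps)$ in $L^2H^{s-2}$ and $O(1)$ in $L^2H^{s-1}$. Equation
\eqref{red} splits into
\begin{equation}\label{split}
\begin{aligned}
(D_t-\nu\Delta)V&=-\Pi\nabla\cdot\big((V+Z)\otimes(V+Z)\big)+R_1,\\
D_t\tilde r&=-\eps^{-1}\nabla\cdot Z+\alpha,\\
D_tZ&=-\eps^{-1}\nabla\tilde r+\alpha'+(1-\Pi)F',
\end{aligned}
\end{equation}
where $\alpha=\nu'\Delta\tilde r+F^0$,
$\alpha'=\nu'\Delta Z-(1-\Pi)\mathcal Q$, and
\[
R_1=\eps\sm_3r+\Pi\cR'
+\Pi\nabla\cdot\Big((V+Z)\otimes(V+Z)-\frac{U\otimes U}{1+\eps r}\Big).
\]
Here $\cR'$ is the momentum component of $\cR$. We know that
$\|Sr\|_{L^2H^{s+1}}\le C$, and \eqref{first} gives
$\|r\|_{L^2H^s}\le C(\eps+\delta_0)$. Together with \eqref{prod}, \eqref{red1}
and \eqref{red2}, this gives
\begin{equation}\label{bounds}
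\begin{gathered}
\|R_1\|_{L^2H^{\ell-1}}\le C\beta_\ell,\qquad
\|\tilde r\|_{\cX^{s-1}}+\|\alpha\|_{L^2H^{s-2}}\le C(\eps+\delta_0),\\
\|\alpha'\|_{L^\infty H^{s-2}}+\|D_tV\|_{L^2H^{s-1}}\le C .
\end{gathered}
\end{equation}
For the last bound we used $D_tV=\nu\Delta V+\Pi(F'-\mathcal Q)$.

The terms that contain $Z$ in the equation for $V$ need not be small, but they
are almost time derivatives of small quantities. Write
$V\odot Z=V\otimes Z+Z\otimes V$, and let
\[
\Phi=\nabla\Delta^{-1}\tilde r,\qquad
\Theta=\Pi\big[\nabla\cdot(V\odot\Phi)+\tilde rZ\big].
\]
We have $D_t\Phi=-Z/\eps+\nabla\Delta^{-1}\alpha$ and
$\Pi(\tilde r\nabla\tilde r)=0$. Since $Z$ is a gradient,
$\Pi(Z\,\nabla\cdot Z)=\Pi\nabla\cdot(Z\otimes Z)$. Hence \eqref{split} gives
\begin{gather*}
\eps D_t\Theta=-\Pi\nabla\cdot(V\odot Z+Z\otimes Z)+\eps R_2,\\
R_2=\Pi\big[\nabla\cdot(D_tV\odot\Phi+V\odot\nabla\Delta^{-1}\alpha)
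+\alpha Z+\tilde r\alpha'+\tilde r(1-\Pi)F'\big].
\end{gather*}
By \eqref{prod},
$\|\Theta\|_{\cX^{s-1}}\le C\|\tilde W\|_{\cX^s}\|\tilde r\|_{\cX^{s-1}}$, and
\begin{align*}
\|R_2\|_{L^2H^{s-2}}\le C\Big(&\|D_tV\|_{L^2H^{s-1}}\|\tilde r\|_{L^\infty H^{s-1}}
+\|\tilde r\|_{L^2H^s}\|\alpha'\|_{L^\infty H^{s-2}}\\
&+\|\tilde W\|_{L^\infty H^s}\|(\alpha,F')\|_{L^2H^{s-2}}\Big).
\end{align*}
By \eqref{bounds}, both quantities are at most
$C(\eps+\delta_0)\le C\beta_\ell/\eps$.

The field $y=V-\eps\Theta-\bar U$ is divergence free, has zero mean, and solves
\[
(D_t-\nu\Delta)y=-\Pi\nabla\cdot(V\otimes V-\bar U\otimes\bar U)
+R_1-\eps R_2+\eps\nu\Delta\Theta .
\]
The first term on the right is at most
$Ce^{-\gamma t}(\|y\|_\ell+\eps\|\Theta\|_\ell)$ in $H^{\ell-1}$. The others are
$O(\beta_\ell)$ in $L^2H^{\ell-1}$. Since
$\Pi U(0)-\bar U(0)=-\eps\Pi(r(0)b)$, we have $\|y(0)\|_\ell\le C\beta_\ell$.
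Lemma \ref{lem:par}, applied to $(0,y)$, now gives
\begin{equation}\label{sol}
\|V-\bar U\|_{\cX^\ell}\le C\beta_\ell .
\end{equation}
With \eqref{red2} and \eqref{uU2}, this proves \eqref{m2} and \eqref{m3}.

\medskip\noindent\emph{Step 3: the acoustic part at second order.}
Let $s\ge2$. Since $\cA\bar W=0$, equation \eqref{W} and the bounds
\eqref{unif}, \eqref{first} give
$\|\partial_tW\|_{L^2H^{s-1}}\le C(1+\delta_0/\eps)$. By \eqref{prod} the same
holds for $\partial_tQ(W)$. The form of $\cB$ and Lemma \ref{lem:NS} then give
\begin{equation}\label{Gt}
\|\partial_t\Gamma\|_{L^2H^{s-4}}\le C(1+\delta_0/\eps).
\end{equation}
On functions with zero mean, let $\Sigma(r,U)=(r,(1-\Pi)U)$. This projection
commutes with $\cL$, and $\cA^2=\Delta\Sigma$. By \eqref{Y}, the function
$Y^\sharp=\Sigma Y-\eps^2\cA\Delta^{-1}\Gamma$ satisfies
\[
\cL Y^\sharp=\Sigma\big[-\nabla\cdot(Q(W)-Q(\bar W))+\cR\big]
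-\eps^2(D_t-\nu'\Delta)\cA\Delta^{-1}\Gamma .
\]
By \eqref{red1} and \eqref{Gt}, the terms with $\cR$ and $\Gamma$ are
$O(\beta_{s-2})$ in $L^2H^{s-3}$. Next,
\[
W-(\eps\bar p,\bar U)-Y^\sharp
=\eps^2\cA\Delta^{-1}\Gamma+(0,V-\bar U)+(W-\tilde W)
\]
is $O(\beta_{s-2})$ in $\cX^{s-2}$, by \eqref{sol} and \eqref{red2}. The formula
for $Q$ shows that $Q(\eps\bar p,\bar U)-Q(\bar W)$ is
$O(\eps^2e^{-2\gamma t})$ in $H^s$. So \eqref{Q2} gives
\[
\|Q(W)-Q(\bar W)\|_{s-2}
\le Ce^{-\gamma t}\big(\|Y^\sharp\|_{s-2}+\beta_{s-2}e^{-\gamma t}\big).
\]
Finally $\|Y^\sharp(0)\|_{s-2}\le C(\beta_{s-2}+\delta_2)$. Lemma \ref{lem:par}
yields
\[
\|W-(\eps\bar p,\bar U)\|_{\cX^{s-2}}\le C(\beta_{s-2}+\delta_2).
\]
Now \eqref{m4} follows from \eqref{first}, \eqref{uU2} and
$P(\rho)/\eps=r+\eps r^2P_2(\eps r)$.

\medskip\noindent\emph{Step 4: verification of \eqref{boot}.}
In case (a) we have $\kappa\le C(K)\eps$. So for small $\eps$, Theorem
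\ref{thm:global} gives \eqref{boot} on $[0,\infty)$, with $K_1$ depending only
on $K$.

In case (b) take $K_1=2K+2$. Let $[0,T')\subset[0,T)$ be the maximal interval on
which the solution exists and satisfies \eqref{boot}. By \eqref{unif},
\eqref{first} and $H^s\subset L^\infty$, on this interval
\[
\eps\|W\|_\infty\le C\eps\le\tfrac14,\qquad
\int_0^{T'}\|W\|_\infty^2\,dt\le2K+C(\eps+\delta_0)^2\le2K+1,
\]
provided $\eps_0$ and $\delta_*$ are small. The continuation criterion gives
$T'=T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
The data \eqref{Bdata} satisfy the hypotheses of Theorem \ref{thm:main} with
$\delta_0=0$ and $\delta_1\le C\eps$. So \eqref{m3} gives the second estimate.

Let $f'$ be the solution with datum $M(w_0)$. Theorem \ref{thm:main} applies to
$f'$ with $s+1$ in place of $s$, so $f'$ satisfies the first estimate. The
difference $g-g'$ solves \eqref{g} with source $N(W)-N(W')$, and
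$\|g_0-g_0'\|_s\le C\eps$. By \eqref{energy}, \eqref{Q2} and Gronwall's
inequality, $\|g-g'\|_{L^\infty H^s}\le C\eps$. In view of \eqref{uU}, the first
estimate holds for $f$ as well.
\end{proof}

\subsection{Solutions of finite energy}
\begin{proof}[Proof of Theorem \ref{thm:leray}]
The quantities $b$ and $\|g_0\|_0$ are bounded, and $\kappa\to0$ by
interpolation. So Theorem \ref{thm:global} applies for small $\eps$, with a
fixed $R$. Let $S_m$ be the projection on the modes $|k|\le m$, and let $f'$ be
the solution with datum $S_mf_0^\eps$. It has the same mean $w^*$, and
$g_0'=S_mg_0$. Hence Theorem \ref{thm:global} applies to it as well, uniformly
in $m$.

Put $\psi=|W|+|W'|$. Then $\eps\sup_t\|\psi\|_\infty\to0$, and Ladyzhenskaya's
inequality gives $\int_0^\infty\|\psi\|_{L^4}^4\,dt\le CR^4$. We have
$|N(W)-N(W')|\le C\psi|W-W'|$. Splitting $W-W'$ by means of $S$ and $1-S$, we
get
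\[
\|N(W)-N(W')\|_0^2\le C\|\psi\|_{L^4}^2\|g-g'\|_0\|\mu(g-g')\|_0
+C\eps^2\|\psi\|_\infty^2\|\mu(g-g')\|_0^2 .
\]
For small $\eps$, \eqref{energy} therefore gives
$\frac d{dt}E_0(g-g')\le C\|\psi\|_{L^4}^4E_0(g-g')$. Thus
\[
\sup_{t\ge0}\|g-g'\|_0\le C(R)\|(1-S_m)\varphi^\eps\|_0 .
\]
Let $\bar u'$ solve \eqref{NS} with datum $u_0'=\eps^{-1}S_m\PP q_0^\eps$. The
classical $L^2$ stability estimate in dimension two \cite{Temam} reads
$\sup_t\|\bar u-\bar u'\|_0\le C(\|u_*\|_0)\|\PP u_*-u_0'\|_0$. By \eqref{uU},
$\sup_t\|u^\eps-b-U\|_0\to0$, and the same is true for $f'$. For fixed $m$,
estimate \eqref{m2} applies to $f'$ and $\bar u'$. Consequently
\[
\limsup_{\eps\to0}\,\sup_{t\ge0}\|\PP u^\eps-\bar u\|_0
\le C\|(1-S_m)\varphi\|_0 ,
\]
with $C$ independent of $m$. We let $m\to\infty$. If $r_*=0$ and
$\nabla\cdot u_*=0$, then for fixed $m$ the number $\delta_0$ of $S_mf_0^\eps$
tends to $0$. The same argument with \eqref{m1} gives the second claim.
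\end{proof}

\subsection{Optimality}
\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(i) Here $\delta_0=0$. By Step 1 above, $Y$ and $\cL Y$ tend to $0$ in the sense
of distributions. Hence so does $\eps^{-1}\cA Y$, whose momentum component is
$\nabla(\tilde r/\eps-\bar p)$. By \eqref{red2} with $\delta_1\le C\eps$, we have
$(r-\tilde r)/\eps\to0$. All these functions have zero mean. So
$(\rho-1)/\eps^2\to\bar p$ in distributions, and the claim follows.

\medskip
(ii) For solutions that depend only on $x_1$, the unknowns $w$, $f_1-f_3$ and
$f_1+f_3$ satisfy a closed system, in which the only nonlinearity is $A_1(w)$.
Moreover $A_1(1,0,q_2)=0$. Let $u_0=\varrho\,(0,\cos mx_1)$ with $\varrho>0$,
and take either the datum \eqref{Bdata} or $M(1,\eps u_0)$. By uniqueness,
$\rho=1$, $q_1=0$, and the last components of the three unknowns are
$\eps\varrho$ times $y\cos mx_1$, $y_1\sin mx_1$ and $y_2\cos mx_1$. In the time
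$t'=t/(\tau\eps^2)$, with $v=\lambda\tau\eps m$,
\[
\dot y=-vy_1,\qquad\dot y_1=vy_2-y_1,\qquad\dot y_2=2ay-vy_1-y_2,\qquad y(0)=1 .
\]
Thus $\PP u^\eps=u^\eps=y\,u_0$, whereas $\bar u=e^{-\nu m^2t}u_0$ and
$\bar p=0$.

The characteristic equation is $z((1+z)^2+v^2)+2av^2=0$. For small $v$, two
roots are close to $-1$, and the third is
\[
z=-2av^2+2a(1-4a)v^4+O(v^6).
\]
Take $m=\varrho=1$. Then $y=c_\eps e^{zt'}+O(e^{-t'/2})$ with $c_\eps\to1$. Since
$2av^2=\nu\tau\eps^2$,
\[
\frac{y|_{t=2}}{y|_{t=1}}
=e^{-\nu}\big(1+\nu(1-4a)\lambda^2\tau^2\eps^2+O(\eps^4)\big).
\]
As $a<\frac14$, we get $|y-e^{-\nu t}|\ge c\eps^2$ at $t=1$ or at $t=2$.

\medskip
(iii) In the same computation take $\eps=1/m$, $\varrho=m^{-s}$ and
$f_0=M(1,\eps u_0)$. Then $v=\lambda\tau$, and $y$ is a fixed function of $t'$
with $\dot y(0)=0$. It therefore differs from $e^{-\nu m^2t}=e^{-\nu\tau t'}$ at
some fixed $t'$. Since $\|u_0\|_\ell\simeq\eps^{s-\ell}$, the claim follows.

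\medskip
(iv) Now $\sigma<1$. We take $b=0$ and write $B(\xi)$ for $B(\xi e_1)$,
$\xi\in\R$. As in \eqref{res}, a number $z$ with $\re z>-1$ is an eigenvalue of
$B(\xi)$ exactly when the matrix
\[
\sum_i\frac{z+\ii\lambda_{i1}\xi}{1+z+\ii\lambda_{i1}\xi}\,L_i
\]
is singular. For $z=\xi z_1$, this matrix divided by $\xi$ equals
\[
z_1+\ii\sA(e_1)-\xi\big(z_1^2+2\ii z_1\sA(e_1)-\sigma^2\big)+O(\xi^2).
\]
The eigenvalue $1$ of $\sA(e_1)$ is simple. So the implicit function theorem
gives an eigenvalue $z=-\ii\xi+(1-\sigma^2)\xi^2+O(\xi^3)$ of $B(\xi)$. Let
$\omega_0$ be the supremum of the real parts of the eigenvalues of $B(\xi)$ over
$\xi\in\R$. Then $0<\omega_0\le|B(0)|$.

We claim that $|e^{tB(\xi)}|\le Ce^{4\omega_0t/3}$ for $t\ge0$, uniformly in
$\xi$. By Schur triangularization, such a bound holds for any bounded family of
matrices with spectrum in $\{\re z\le\omega_0\}$. This settles bounded $\xi$.
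The matrix $B(\xi)-B(0)$ is diagonal, with entries $-\ii\lambda_{i1}\xi$. For
large $|\xi|$, consider the circles of radius $2|B(0)|$ around the distinct
entries. They enclose the spectrum of $B(\xi)$, and on them its resolvent is
bounded by $1/|B(0)|$. So the corresponding spectral projections have norm at
most $2$, and on each range $B(\xi)+\ii\lambda_{i1}\xi$ has norm at most
$4|B(0)|$. The bounded case now proves the claim.

Choose $\xi_0>0$ and an eigenpair $(z_0,\psi)$ of $B(\xi_0)$ with
$\omega_1:=\re z_0>2\omega_0/3$. This is possible because
$B(-\xi)=\overline{B(\xi)}$. We have $\sum\psi_i\ne0$, since otherwise
$(1+z_0+\ii\lambda_{i1}\xi_0)\psi_i=0$ for all $i$. Let $\eps=\xi_0/(\tau m)$
with $m\in\mathbb N$, and look for
\[
f=M(1,0)+F(t',x'),\qquad t'=\frac t{\tau\eps^2},\quad x'=\frac{x_1}{\tau\eps},
\]
with $F$ of period $2\pi/\xi_0$ in $x'$. Then $F$ solves a system that does not
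depend on $\eps$. Its linear part has symbol $B$, and its nonlinear part is
$O(\|F\|_{H^1}^2)$ in $H^1$ for small $F$.

Let $F_{\rm lin}=e^{-1/\eps}\re(e^{z_0t'+\ii\xi_0x'}\psi)$, take
$F(0)=F_{\rm lin}(0)$, and put $\varrho(t')=e^{-1/\eps+\omega_1t'}$. Since
$2\omega_1>4\omega_0/3$, Duhamel's formula and a continuity argument give
$\|F-F_{\rm lin}\|_{H^1}\le C\varrho^2$ as long as $\varrho\le c_1$, for any
small enough constant $c_1<1$. The value $\varrho=c_1$ is reached at a time
$t'\le1/(\omega_1\eps)$, that is, at $t_\eps\le\tau\eps/\omega_1$. At that time
$\|w-(1,0)\|_0\ge cc_1-Cc_1^2$. This is a positive constant if $c_1$ is small.
\end{proof}

\end{document}
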